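\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Maps on Grassmann spaces preserving a single distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geh\'er and \v Semrl \cite{GeS2} showed that, up to orthocomplementation, every surjective isometry of the set of projections of infinite rank and infinite corank on a separable Hilbert space is induced by a unitary or an antiunitary operator. We reach the same conclusion for surjective maps that preserve just one distance $c\in(0,1]$ in both directions. The Hilbert space may be real or complex and need not be separable, and no continuity is assumed. The single distance can be replaced by any nonempty set of positive distances that does not accumulate at $1$. Under the continuum hypothesis the result fails for arbitrary sets of distances.
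\end{abstract}

\bigskip
\noindent AMS classification: Primary: 47B49, Secondary: 51M35, 54E40.

\bigskip
\noindent Keywords: Grassmann space, projection, gap metric, distance preserving map, adjacency, Wigner's theorem.

\section{Introduction and statement of the main results}

Let $H$ be a real or complex Hilbert space, and let $\kappa,\lambda$ be infinite cardinals with $\kappa+\lambda=\dim H$. The set of all (orthogonal) projections on $H$ of rank $\kappa$ and corank $\lambda$ will be called an \emph{infinite Grassmann space} on $H$. It carries the gap metric $\|P-Q\|$. A separable $H$ has only one such space, denoted by $P_\infty(H)$. Throughout, $G$ and $G'$ are infinite Grassmann spaces on Hilbert spaces $H$ and $H'$ over the same field. We call $\phi\colon G\to G'$ \emph{standard} if there is a unitary or an antiunitary operator $U\colon H\to H'$ such that either
$$
\phi(P)=UPU^*\quad(P\in G),\qquad\text{or}\qquad \phi(P)=U(I-P)U^*\quad(P\in G).
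$$
In the real case both ``unitary'' and ``antiunitary'' mean ``orthogonal''.

For projections of a fixed finite rank, the surjective isometries of the gap metric were determined by Botelho, Jamison, and Moln\'ar \cite{BJM} and by Geh\'er and \v Semrl \cite{GeS}. The main theorem of \cite{GeS2} says that the surjective isometries of $P_\infty(H)$ are standard. Mori \cite{Mor} extended it to Grassmann spaces of von Neumann algebras, which covers nonseparable complex Hilbert spaces, and Ren, Qian, and Wu \cite{RQW} have recently treated the Calkin algebra. In all these results every distance is assumed to be preserved.

For projections of rank one, where the description of isometries is Wigner's theorem, much less is needed. Uhlhorn \cite{Uh} showed that in dimension at least three it suffices for a bijection to preserve the distance $1$ in both directions. The analogous statement for any other single distance was established in stages by Li, Plevnik, and \v Semrl \cite{LPS}, Geh\'er \cite{Geh}, and Geh\'er and Mori \cite{GeM}. Our purpose is to strengthen the theorem of \cite{GeS2} in the same way, for the whole range of distances.

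\begin{theorem}\label{one}
Let $0<c\le1$, and let $\phi\colon G\to G'$ be a surjective map such that
$$
\|P-Q\|=c\iff\|\phi(P)-\phi(Q)\|=c
$$
for all $P,Q\in G$. Then $\phi$ is standard.
\end{theorem}

We have $\|P-Q\|<1$ exactly when $\Image P$ and $\Ker Q$ are complementary. Hence the case $c=1$ for separable spaces is essentially contained in the work of Plevnik and \v Semrl \cite{PlS} on pairs of maps preserving complementarity, and the main novelty is the range $0<c<1$. Surjectivity cannot be omitted: the isometry $P\mapsto P\oplus(I-P)$ neither preserves nor reverses the order of projections.

Theorem \ref{one} is a special case of the next result, which also covers relations such as $\|P-Q\|\le c$ with $0<c<1$. No regularity of the set $A$ is required.

\begin{theorem}\label{sets}
Let $A\subset[0,1]$ be a set which contains a positive number and does not have $1$ as an accumulation point. Let $\phi\colon G\to G'$ be a surjective map such that
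\begin{equation}\label{hyp}
\|P-Q\|\in A\iff\|\phi(P)-\phi(Q)\|\in A
\end{equation}
for all $P,Q\in G$. Then $\phi$ is standard.
\end{theorem}

\begin{corollary}\label{func}
Let $f\colon[0,1]\to\mathbb R$ be nonconstant on $(0,1]$ and have a left limit at $1$. If $\phi\colon G\to G'$ is surjective and $f(\|\phi(P)-\phi(Q)\|)=f(\|P-Q\|)$ for all $P,Q\in G$, then $\phi$ is standard.
\end{corollary}

One might hope that Theorem \ref{sets} holds for every nonempty proper subset of $(0,1]$. This cannot be proved from the usual axioms of set theory.

\begin{theorem}\label{ch}
Assume the continuum hypothesis and let $H$ be separable. Then there are a nonempty set $A\subset(0,1)$ and a bijection $\phi$ of $P_\infty(H)$ which satisfies \eqref{hyp} and is not an isometry.
\end{theorem}

We do not know whether the continuum hypothesis is needed here, and we do not determine which sets accumulating at $1$ force $\phi$ to be standard.

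The proofs in \cite{GeS2,Mor} rest on the uniqueness of certain geodesics, and a single distance gives no direct access to geodesics. We argue differently and do not use the known results on isometries of $G$. Chains with steps of prescribed length detect whether two projections differ by a compact operator and have index zero. This step is closely related to Brown's work on the rectifiable metric \cite{Br} and to the theorem of Lauzon and Treil on common complements \cite{LT}. Within each of the resulting classes we then recover the adjacency relation. When $1\notin A$, this requires recovering first the balls of one radius and then the topology. The last part uses maximal sets of adjacent subspaces, following Chow \cite{Ch}.

\section{Preliminary results}

We write $xy^*$ for the operator $z\mapsto\langle z,y\rangle x$, $[x]$ for the span of a vector $x$, and $\|\cdot\|_e$ for the essential norm. For projections $P,Q$ and a unit vector $x$ put
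$$
d(P,Q)=\arcsin\|P-Q\|,\qquad\angle(x,P)=\arccos\|Px\|.
$$
Since $\|P-Q\|=\max\{\|(I-Q)P\|,\|(I-P)Q\|\}$, the number $d(P,Q)$ is the Hausdorff distance between the unit spheres of the two images, taken with respect to the geodesic distance on the unit sphere of $H$. Thus $d$ is a metric, and
\begin{equation}\label{lip}
|\angle(x,P)-\angle(x,Q)|\le d(P,Q).
\end{equation}
From now on distances refer to $d$. The words ``by duality'' refer to the isometry $P\mapsto I-P$.

We have $d(P,R)<\pi/2$ if and only if $\Image P$ is a complement of $\Ker R$, that is, the graph of a bounded operator $Z\colon\Image R\to\Ker R$. We call $Z$ the \emph{coordinate of $P$ at $R$}. Then $\|Z\|=\tan d(P,R)$, and $\Ker P$ is the graph of $-Z^*$.

We use the two projections theorem in the following form; see \cite{BS}. For a self-adjoint operator $\Theta$ let
$$
E(\Theta)=\begin{bmatrix}\cos^2\Theta&\cos\Theta\sin\Theta\\ \cos\Theta\sin\Theta&\sin^2\Theta\end{bmatrix}.
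$$

\begin{theorem}[Halmos]\label{halmos}
For projections $P,Q$ on $H$ there is a unitary identification $H=H_+\oplus H_-\oplus H_1\oplus H_0\oplus(K\oplus K)$ under which
$$
P=I\oplus0\oplus I\oplus0\oplus E(0),\qquad Q=0\oplus I\oplus I\oplus0\oplus E(\Theta),
$$
where $0\le\Theta\le\pi/2$ acts on $K$ and has neither $0$ nor $\pi/2$ as an eigenvalue.
\end{theorem}

The pair $(P,Q)$ is \emph{balanced} if $\dim H_+=\dim H_-$. This is automatic when $d(P,Q)<\pi/2$. For a balanced pair we may absorb $H_+\oplus H_-$ into $K\oplus K$ by allowing the eigenvalue $\pi/2$. Replacing $\Theta$ by $s\Theta$, $0\le s\le1$, then gives a geodesic of length $d(P,Q)$ from $P$ to $Q$.

We write $P\approx Q$ if $Q=UPU^*$ for a unitary $U$ with $U-I$ compact. The equivalence class $[P]$ is called the \emph{class} of $P$. Requiring $U-I$ to have finite rank we get a smaller set $[P]_f$. If $\|P-Q\|_e<1$, then $Q|_{\Image P}\colon\Image P\to\Image Q$ is Fredholm of index $\dim H_+-\dim H_-$. This \emph{index of the pair} (see \cite{ASS}) does not change when $P$ or $Q$ moves within its class. Together with Theorem \ref{halmos}, this shows that $Q\in[P]$ (respectively, $Q\in[P]_f$) if and only if the pair is balanced and $P-Q$ is compact (respectively, of finite rank). In particular, classes are closed. Also, if the coordinates of $P$ and $Q$ at some $R$ differ by a compact (finite rank) operator, then $Q\in[P]$ ($Q\in[P]_f$). To see this, join the coordinates by a segment and subdivide it.

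\begin{lemma}\label{sep}
For distinct $R,Y\in G$ there is $\eta>0$ with the following property. If $X_0\in G$ and $d(X_0,R)\le a<\pi/2$, then some $X\in[X_0]_f$ satisfies
$$
d(X,R)=a\quad\text{and}\quad d(X,Y)\ge\min\{a+\eta,\pi/2\}.
$$
\end{lemma}

\begin{proof}
By duality we may assume that there is a unit vector $x\in\Image R$ with $\eta:=\angle(x,Y)>0$. Turning $x$ towards $(I-Y)x$ by an angle at most $a$, we get a unit vector $z$ with $\angle(z,Y)=\min\{a+\eta,\pi/2\}$. Choose orthonormal $x_1,x_2\in\Image R$ and $y_1,y_2\in\Ker R$ such that $z=(\cos s)x_1+(\sin s)y_1$ with $0\le s\le a$. Let $F$ be the projection onto their span and $Z_0$ the coordinate of $X_0$ at $R$. Let $X$ have the coordinate
$$
(\tan s)y_1x_1^*+(\tan a)y_2x_2^*+(I-F)Z_0(I-F).
$$
This operator has norm $\tan a$, and $z\in\Image X$. Now use \eqref{lip}.
\end{proof}

\begin{lemma}\label{equi}
If $P,Q\in G$ form a balanced pair and $d(P,Q)/2\le a<\pi/2$, then $d(P,R)=d(Q,R)=a$ for some $R\in G$.
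\end{lemma}

\begin{proof}
Let $R_0$ be the midpoint of the geodesic described above. There is a subspace $M$ reducing $P,Q,R_0$ for which we can find unit vectors $x\in M\cap\Image R_0$ and $y\in M^\perp\cap\Ker R_0$. Indeed, take $M=L\oplus L$ if $\Theta$ has a nontrivial reducing subspace $L$. Otherwise $\dim K\le1$, and we take $M=H_1$.

The unitary $S=(2R_0-I)(I_M\oplus(-I_{M^\perp}))$ satisfies $SPS^*=Q$, commutes with $R_0$, and fixes $x$ and $y$. So it commutes with
$$
R_t=R_0-xx^*+x_tx_t^*,\qquad x_t=(\cos t)x+(\sin t)y,
$$
and $d(P,R_t)=d(Q,R_t)$ for all $t$. At $t=0$ this distance is $d(P,Q)/2$. At $t=\pi/2$ it is $\pi/2$, because $R_{\pi/2}$ annihilates the vector $p\in M\cap\Image P$ with $R_0p=x$. The intermediate value theorem finishes the proof.
\end{proof}

For a pair $(P,Q)$ and $0\le\theta<\pi/2$, let $n_\pm(\theta)$ be the dimension of the spectral subspace of $\pm(P-Q)$ for $(\sin\theta,1]$. If $K(\theta)$ is the spectral subspace of $\Theta$ for $(\theta,\pi/2)$, then
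$$
n_\pm(\theta)=\dim H_\pm+\dim K(\theta).
$$
Equality of these two cardinals persists when $\theta$ decreases. With $\sup\emptyset=0$, set
$$
\omega(P,Q)=\sup\{\theta\in[0,\pi/2):n_+(\theta)=n_-(\theta)\}.
$$

\begin{lemma}\label{omega}
If $P\approx P'$, then $\omega(P,Q)=\omega(P',Q)$.
\end{lemma}

\begin{proof}
Let $n'_\pm$ belong to $(P',Q)$, and let $\theta<\theta'<\pi/2$. By symmetry and duality it suffices to show that $n_+(\theta)>n_-(\theta)$ implies $n'_+(\theta')>n'_-(\theta')$. If $n_+(\theta)$ is finite, then $\|P'-Q\|_e\le\sin\theta$. So the numbers $n'_\pm(\theta')$ are finite, and their difference is the index $n_+(\theta)-n_-(\theta)$. If $n_+(\theta)$ is infinite, it equals $\dim H_+$. Approximating $P'-P$ by finite rank operators and using the min-max principle, we get
$$
n'_+(\theta')\ge\dim H_+>n_-(\theta)+m\ge n'_-(\theta')
$$
for some finite $m$.
\end{proof}

The equivalence of (ii) and (iii) below is a variant of Brown's results on minimizing paths \cite{Br}. We give a complete proof, since we need steps of an exact length.

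\begin{lemma}\label{chain}
Let $0<a<\pi/2$, and let $k$ be the integer with $(k-1)a\le\pi/2<ka$. For $P,Q\in G$ the following are equivalent.
\begin{itemize}
\item[(i)] There is a chain $P=P_0,\dots,P_k=Q$ with $d(P_{j-1},P_j)=a$ for all $j$.
\item[(ii)] There is such a chain with $d(P_{j-1},P_j)\le a$ for all $j$.
\item[(iii)] $\omega(P,Q)\ge\pi-ka$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\beta=\pi-ka\in(0,\pi/2)$. Trivially (i) implies (ii).

Assume (ii) and let $\theta<\beta$. Joining the points of the chain by geodesics, we find $R$ within $ka/2$ of both $P$ and $Q$. On the spectral subspace of $|P-Q|$ for $[0,\sin\theta]$, replace the restrictions of $P$ and $Q$ by their midpoint $Y$. The resulting projections $P',Q'$ are within $(ka+\theta)/2<\pi/2$ of $R$. Hence $R$ maps both $\Image P'$ and $\Image Q'$ isomorphically onto $\Image R$. The codimension of $R(\Image Y)$ in $\Image R$ is therefore equal to both $n_+(\theta)$ and $n_-(\theta)$. This proves (iii).

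Next we prove (i) for balanced pairs. If $k=2$, this is Lemma \ref{equi}. If $k\ge3$, divide a geodesic into $k$ equal steps, each shorter than $a$. For $j=1,\dots,k-1$ in turn, replace $P_j$ by a point at distance $a$ from $P_{j-1}$ and $P_{j+1}$. Lemma \ref{equi} allows this, because at that moment $d(P_{j-1},P_{j+1})<2a\le\pi/2$.

Finally, assume (iii) and, say, $\dim H_->\dim H_+$. Then
$$
\dim K(\theta)\ge\mu:=\max\{\dim H_-,\aleph_0\}\qquad(\theta<\beta).
$$
Put $r=\cot\beta$ and $\eps_j=3^{-j}r$, and define $\theta_j\in(0,\beta)$ by $\cot\theta_j=r+\eps_j$, $j\ge0$. We claim that there are mutually orthogonal subspaces $L_j\subset K(\theta_j)$ of dimension at least $\mu$ which reduce $\Theta$. By the spectral theorem, a self-adjoint operator on a space of dimension $\nu$ is a direct sum of $\nu$ operators on nonzero spaces. Apply this to each $K(\theta_j)\ominus K(\theta_{j+1})$ and to $\bigcap_jK(\theta_j)$. We get an orthogonal family of reducing subspaces with at least $\mu$ members in each $K(\theta_j)$. A recursion of length $\mu$ selects disjoint subfamilies of size $\mu$, the $j$-th one inside $K(\theta_j)$. Their sums are the required $L_j$.

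Choose a closed subspace $J\subset H_-$ with $\dim(H_-\ominus J)=\dim H_+$, and isometries $V_j\colon J\to L_j$, $j\ge1$. Let $L=\bigoplus_{j\ge1}L_j$ and $M=L\oplus L\oplus J$. Within $M$, the image of $P$ is the first summand, and the image of $Q$ is the graph of
$$
C\colon L\oplus J\to L,\qquad C(u,e)=(\cot\Theta)u.
$$
Writing $u_j$ for the component of $u$ in $L_j$, define $T(u,e)=\sum_{j\ge1}\eps_j(2u_j+V_je)$. The operator $T$ has dense range. It is injective, since $T(u,e)=0$ gives $\|u_j\|=\|e\|/2$ for all $j$. For $j\ge1$ we have $|\cot\Theta-2\eps_j|\le r-\eps_j$ on $L_j$, and $\sum_{j\ge1}\eps_j=r/2$. Hence for $v\in L$,
\begin{align*}
\|(C-T)^*v\|^2&\le\sum_j(r-\eps_j)^2\|v_j\|^2+\Big(\sum_j\eps_j\|v_j\|\Big)^2\\
&\le\sum_j\big((r-\eps_j)^2+r\eps_j/2\big)\|v_j\|^2\le r^2\|v\|^2.
\end{align*}
Let $P'$ agree with $P$ on $M^\perp$, and let its kernel in $M$ be the graph of $C-T$. Then $d(P,P')\le\pi/2-\beta$. As $T$ and $T^*$ are injective, both $\Ker P'\cap\Image Q$ and $\Image P'\cap\Ker Q$ meet $M$ trivially. So the restrictions of $P'$ and $Q$ to $(L_0\oplus L_0)^\perp$ form a balanced pair. On that subspace we obtain a path from $P$ to $Q$ of length at most $\pi-\beta=ka$, and thus a chain as in (ii). On $L_0\oplus L_0$ the pair $(P,Q)$ is balanced and admits a chain as in (i). The direct sum of the two chains proves (i).
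\end{proof}

We now fix a set $\Omega\subset[0,\pi/2)$ containing a positive number, and put
$$
\alpha=\sup\Omega,\qquad N(P)=\{R\in G:d(P,R)\in\Omega\}.
$$
Our task is to describe as much as possible in terms of the sets $N(P)$. Lemma \ref{sep}, with $a\in\Omega$ close to $\alpha$, gives the following.

\begin{corollary}\label{sep2}
If $R\ne Y$ and $d(X_0,R)<\alpha$, then $N(R)\setminus N(Y)$ meets $[X_0]_f$.
\end{corollary}

Let $N^k(P)$ be the set of endpoints of chains $P=P_0,\dots,P_k$ with $P_j\in N(P_{j-1})$ for all $j$.

\begin{proposition}\label{class}
Let $k$ be the least integer with $k\alpha>\pi/2$. Then $P\approx Q$ if and only if $N^k(P)=N^k(Q)$.
\end{proposition}

\begin{proof}
By Lemma \ref{chain},
\begin{equation}\label{walk}
X\in N^k(P)\iff\omega(P,X)\ge\pi-ka\ \text{ for some }a\in\Omega\text{ with }ka>\pi/2.
\end{equation}
Here $\pi-ka>0$. By Lemma \ref{omega}, $N^k(P)$ depends only on $[P]$.

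Conversely, let $N^k(P)=N^k(Q)$. As $Q\in N^k(Q)$, we have $\omega(P,Q)>0$. If $P-Q$ is compact, it follows that the pair is balanced, and $P\approx Q$. Suppose that $P-Q$ is not compact. Then $n_+(\eta)=n_-(\eta)$ is infinite for all small $\eta>0$.

Put $\beta=\pi-k\alpha\in[0,\pi/2)$. If $\beta=0$, let $Y=P$. If $\beta>0$, choose such an $\eta<\beta$ with $\gamma:=\beta+\eta/2<\pi/2$, and obtain $Y$ from $P$ by replacing $E(0)$ with $E(-(\gamma-\Theta)_+)$ on $K(\eta)\oplus K(\eta)$. Then $d(P,Y)\le\gamma-\eta<\beta$, and the angle operator of $(Y,Q)$ on $K(\eta)$ is $\max\{\Theta,\gamma\}$. In both cases there is $\theta>\beta$ at which the cardinals $n_\pm(\theta)$ of the pair $(Y,Q)$ are equal and infinite.

Let $X=Y-xx^*$ for a unit vector $x\in\Image Y$. A rank one perturbation does not change these infinite cardinals, so $\omega(Q,X)>\beta$ and $X\in N^k(Q)$. On the other hand, $\|P-X\|_e\le\|P-Y\|$ and the pair $(P,X)$ has index $1$. Thus $\omega(P,X)\le d(P,Y)$, which is either $0$ or less than $\beta$. By \eqref{walk}, $X\notin N^k(P)$, a contradiction.
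\end{proof}

Two elements of $G$ are \emph{adjacent} if the intersection of their images is a hyperplane in each of them. A \emph{star} consists of all projections whose images contain a given closed subspace as a hyperplane. A \emph{top} consists of all projections onto closed hyperplanes of a given closed subspace. Each star and each top in $G$ is isometric to the projective space of an infinite-dimensional Hilbert space, with the metric $\arccos|\langle x,y\rangle|$.

We recall some elementary facts (cf.\ \cite{Ch}). Adjacent $P,Q$ lie in exactly one star and one top. The intersection of these is the \emph{line} through $P$ and $Q$. It is a projective line, so it is homeomorphic to a circle or a $2$-sphere. Every point adjacent to both $P$ and $Q$ lies in this star or this top. A point of the star and a point of the top, both off the line, are never adjacent. Consequently, stars and tops are exactly the maximal sets of mutually adjacent points. Finally, $[P]_f$ is the set of points that can be reached from $P$ by a chain of adjacent points: rotate the finitely many planes given by Theorem \ref{halmos} one at a time.

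The next criterion adapts an idea of Blunck and Havlicek \cite{BlH}.

\begin{proposition}\label{top}
Assume that $(\gamma,\pi/2)\subset\Omega$ for some $\gamma\in(0,\pi/2)$. Distinct projections $P\approx Q$ are adjacent if and only if there are $X\in[P]\setminus\{P,Q\}$ and $R_0\in N(X)$ such that
$$
N(X)\cap[R_0]\subset N(P)\cup N(Q).
$$
\end{proposition}

\begin{proof}
If $P,Q$ are adjacent, take a third point $X$ on their line and $R_0\in N(X)$ with $\|X-R_0\|_e>\sin\gamma$. Let $R\in N(X)\cap[R_0]$. As $\Ker R$ is a complement of $\Image X$, it meets $\Image P+\Image Q$ in a one-dimensional space $[w]$ with $w\notin\Image X$. Then $w\notin\Image P\cap\Image Q$, say $w\notin\Image P$, and so $\Ker R$ is a complement of $\Image P$. Since also $\|P-R\|_e>\sin\gamma$, we get $R\in N(P)$.

Conversely, let $X,R_0$ be as stated. Suppose that $(I-X)p$ and $(I-X)q$ are linearly independent for some $p\in\Image P$ and $q\in\Image Q$. Write $\Ker R_0$ as the graph of an operator from $\Ker X$ to $\Image X$. After a finite rank change, this operator has norm greater than $\tan\gamma$ and its graph contains $p$ and $q$. This gives $R\in N(X)\cap[R_0]$ with $d(P,R)=d(Q,R)=\pi/2$, which is excluded.

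The spaces $(I-X)\Image P$ and $(I-X)\Image Q$ are nonzero, because $(P,X)$ and $(Q,X)$ are balanced pairs of distinct projections. Hence both equal $[v]$ for a unit vector $v$, and $P,Q\le X+vv^*$. Invariance of the index shows that both have codimension one in $X+vv^*$. So they are adjacent.
\end{proof}

The case $\alpha<\pi/2$ takes longer. It is assumed from here to the end of Lemma \ref{fat}, and we write $\tau=\tan\alpha$.

\begin{lemma}\label{exact}
Let $R,X\in G$, let $\mathcal S\subset[R]$ be finite, and let $a<\pi/2$. Assume that $d(X,R)<a$ and that $d(P,R)\le a$ for $P\in\mathcal S$. Then some $R'\in G$ has distance exactly $a$ from every element of $\mathcal S\cup\{X\}$.
\end{lemma}

\begin{proof}
For $P\in\mathcal S\cup\{X\}$ let $M_P=\Ker(|P-R|-\sin a)$. This finite-dimensional space reduces $P$ and $R$, and $\|(P-R)|_{M_P^\perp}\|<\sin a$. Let $Z$ be the coordinate of $X$ at $R$, and write $\|Z\|_e=\tan\theta$ with $0\le\theta<a$. The polar decomposition and the spectral theorem give orthonormal sequences $x_n\in\Image R$ and $y_n\in\Ker R$, orthogonal to all $M_P$, with
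$$
Zx_n-(\tan\theta)y_n\to0,\qquad Z^*y_n-(\tan\theta)x_n\to0.
$$
Let $F_n=x_nx_n^*+y_ny_n^*$, and let $E_n(t)$ be the projection onto $[(\cos t)x_n+(\sin t)y_n]$. With $\theta_X=\theta$ and $\theta_P=0$ for $P\in\mathcal S$, we have $\|PF_n-E_n(\theta_P)\|\to0$.

Take a sequence $t_j\in(\theta-a,a)$ accumulating at both endpoints. Note that $|t_j-\theta_P|<a$. We put $R_0=R$ and $R_j=R_{j-1}-E_{n_j}(0)+E_{n_j}(t_j)$, choosing $n_1<n_2<\cdots$ so that $\|(P-R_j)|_{M_P^\perp}\|<\sin a$ for all $P\in\mathcal S\cup\{X\}$. This is possible by induction, because as $n=n_j\to\infty$,
$$
P-R_j=(I-F_n)(P-R_{j-1})(I-F_n)+E_n(\theta_P)-E_n(t_j)+o(1)
$$
in norm. The $R_j$ converge strongly to a projection $R'$, and $\|P-R'\|\le\sin a$. Equality holds, since $\|(P-R')F_{n_j}\|-\sin|t_j-\theta_P|\to0$.
\end{proof}

Let $B(R)$ be the set of all $X\in G$ with the following property: for every finite $\mathcal S\subset N(R)\cap[R]$ there is $R'\in G$ with $\mathcal S\cup\{X\}\subset N(R')$.

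\begin{proposition}\label{ball}
We have
$$
d(X,R)<\alpha\ \Longrightarrow\ X\in B(R)\ \Longrightarrow\ d(X,R)\le\alpha.
$$
The second implication is an equivalence if $\alpha\in\Omega$ or $X\approx R$.
\end{proposition}

\begin{proof}
The first implication is Lemma \ref{exact} with a sufficiently large $a\in\Omega$. Let $d(X,R)=\alpha$. If $\alpha\in\Omega$, we can take $R'=R$. If $\alpha\notin\Omega$ and $X\approx R$, move $R$ slightly along the geodesic towards $X$. The new point lies in $[R]$ and has distance less than $\alpha$ from each element of $\mathcal S\cup\{X\}$, so Lemma \ref{exact} applies again.

Now let $X\in B(R)$, and let $x\in\Image R$ be a unit vector. Fix $a\in\Omega$ and $0<\eps<\pi/2-\alpha$. Choose a unit vector $x'\in\Image R$ orthogonal to $x$, and orthonormal $y,y'\in\Ker R$. The projections $R_{t,\zeta}$ with coordinates
$$
\zeta(\tan t)yx^*+(\tan a)y'x'^*,\qquad0\le t\le a,\quad|\zeta|=1,
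$$
form a compact subset of $N(R)\cap[R]$. Taking an $\eps$-net of it for $\mathcal S$, we find $R'$ with $d(X,R')\le\alpha$ and $d(R_{t,\zeta},R')\le\alpha+\eps$ for all $t,\zeta$. Choose a unit vector $r\in\Image R'$ such that $R_{0,1}r$ is a positive multiple of $x$. Then
$$
|\langle r,x\rangle\cos t+\bar\zeta\langle r,y\rangle\sin t|=\|R_{t,\zeta}r\|\ge\cos(\alpha+\eps).
$$
Fix $\zeta$ with $\bar\zeta\langle r,y\rangle\le0$. The expression inside the modulus is then real, positive at $t=0$, and nonzero on $[0,a]$. At $t=a$ we get $\langle r,x\rangle\ge\cos(\alpha+\eps)/\cos a$. Since $\angle(r,X)\le\alpha$, letting $a\to\alpha$ and $\eps\to0$ gives $\angle(x,X)\le\alpha$. Thus $\|(I-X)R\|\le\sin\alpha$. By duality $\|X(I-R)\|\le\sin\alpha$, and so $d(X,R)\le\alpha$.
\end{proof}

\begin{proposition}\label{conv}
A sequence $(P_n)$ in $[P]$ converges to $P$ if and only if both of the following hold.
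\begin{itemize}
\item[(a)] If $R\in[P]$ and $P_n\in B(R)$ for infinitely many $n$, then $P\in B(R)$.
\item[(b)] For every subsequence and every $R\in N(P)$ there is $R'\approx R$ such that $B(R')$ contains infinitely many terms of the subsequence.
\end{itemize}
\end{proposition}

\begin{proof}
Put $D_n=P_n-P$. Let $D_n\to0$. Then (a) follows from Proposition \ref{ball}. So does (b), with $R'=R$, if $\alpha\notin\Omega$. Assume that $\alpha\in\Omega$. After passing to a further subsequence, $\Gamma=\sum n|D_n|$ is a compact positive contraction. Let $\Gamma_1,\Gamma_2$ be its compressions to $\Image P$ and $\Ker P$, so that $\Gamma\le2(\Gamma_1\oplus\Gamma_2)$. Let $Z$ be the coordinate of $R$ at $P$, and let $R'\approx R$ have the coordinate $W=(I-\Gamma_2)Z(I-\Gamma_1)$. For $D=P-R'$ we have
$$
D^2(I-D^2)^{-1}=W^*W\oplus WW^*\le\tau^2\big(I-(\Gamma_1\oplus\Gamma_2)\big)\le\tau^2(I-\Gamma/2).
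$$
The function $s\mapsto s^2/(1-s^2)$ is Lipschitz on $[0,\sin\alpha]$ and takes the value $\tau^2$ at the right endpoint. Hence $\sin\alpha-|D|\ge\eta\Gamma$ for some $\eta>0$. For $n\ge1/\eta$ we get $\pm(P_n-R')\le|D_n|+|D|\le\sin\alpha$. This proves (b).

Conversely, assume (a) and (b). Suppose that $\{D_n\}$ is not totally bounded. Then there is $\eps>0$ such that for every finite rank projection $F$ commuting with $P$ we have $\|D_n(I-F)\|>2\eps$ for infinitely many $n$. Passing to a subsequence and using duality, we find orthonormal $x_n\in\Image P$ with $\|D_nx_n\|>\eps$. As each $D_n$ is compact, there are orthonormal $y_n\in\Ker P$ with $P_ny_n=D_ny_n\to0$. Choose $a\in\Omega$ with $\sqrt{1-\eps^2}\cos a<\cos\alpha$, and let $R\in N(P)$ have the coordinate $(\tan a)\sum y_nx_n^*$. The vectors $r_n=(\cos a)x_n+(\sin a)y_n\in\Image R$ satisfy
$$
\limsup\|P_nr_n\|\le\sqrt{1-\eps^2}\cos a<\cos\alpha,
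$$
while $\|R'r_n\|\to1$ for every $R'\approx R$. By \eqref{lip}, $d(P_n,R')>\alpha$ for large $n$, contrary to (b).

So $\{P_n\}$ is relatively compact in $[P]$. If it had a cluster point $Y\ne P$, Lemma \ref{sep} would give $R\in[P]$ with $d(Y,R)<\alpha<d(P,R)$, contrary to (a).
\end{proof}

The next two lemmas show that balls of radius $\alpha$ containing two nearby points can collapse into a line precisely when the points are adjacent.

\begin{lemma}\label{thin}
Let $P,Q$ be adjacent and $d(P,Q)\le\alpha$. There is a net $(R_\iota)$ in $[P]$ with $d(P,R_\iota),d(Q,R_\iota)\le\alpha$ such that every $X\in[P]$ with $\liminf d(X,R_\iota)\le\alpha$ lies on the line through $P$ and $Q$.
\end{lemma}

\begin{proof}
In the notation of Theorem \ref{halmos}, $H_1\oplus H_0$ has codimension two. The indices are the pairs $\iota=(M_1,M_0)$ of finite-dimensional subspaces of $H_1$ and $H_0$, ordered by inclusion. Choose isometries $V_\iota\colon M_1\to H_0\ominus M_0$ and $W_\iota\colon M_0\to H_1\ominus M_1$, and extend them by zero. Then $V_\iota+W_\iota^*$ is a partial isometry. Let $R_\iota$ have the coordinate $\tau(V_\iota+W_\iota^*)$ at $P$. It agrees with $P$ on $(H_1\oplus H_0)^\perp$, which gives the distance estimates.

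Let $e\in H_1$ be a unit vector. Eventually $r_\iota=(\cos\alpha)e+(\sin\alpha)V_\iota e$ is a unit vector in $\Image R_\iota$. As $V_\iota e\to0$ weakly, $XV_\iota e=(X-P)V_\iota e\to0$. Thus
$$
\cos d(X,R_\iota)\le\|Xr_\iota\|\to\|Xe\|\cos\alpha,
$$
and so $Xe=e$. Hence $H_1\subset\Image X$, and by duality $H_0\subset\Ker X$. Since $X\approx P$, it has rank one on the remaining plane.
\end{proof}

\begin{lemma}\label{fat}
There is $\delta\in(0,\alpha)$, depending only on $\alpha$, with the following property. Let $P\approx Q$ be distinct and not adjacent, with $d(P,Q)<\delta$. Let $(R_\iota)$ be a net in $G$ with $d(P,R_\iota),d(Q,R_\iota)\le\alpha$. After passing to a subnet, there is a set $\Sigma\subset[P]$ homeomorphic to a closed ball in $\mathbb R^4$, each point of which is the limit of a net $Y_\iota\in[P]$ with $d(Y_\iota,R_\iota)\le\alpha$.
\end{lemma}

\begin{proof}
We begin with an estimate suggested by the M\"obius transformations of operator balls \cite{Ha}:
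\begin{equation}\label{wd}
\|W\pm D\|\le\tau,\quad\|T\|\le\frac1{2\tau}\quad\Longrightarrow\quad\|W+DTD\|\le\tau.
\end{equation}
Indeed, $W^*W+D^*D\le\tau^2$ and $WW^*+DD^*\le\tau^2$. For unit vectors $x,y$ and $m=|\langle Wx,y\rangle|$, both $\|Dx\|^2$ and $\|D^*y\|^2$ are therefore at most $\tau^2-m^2$. So $|\langle(W+DTD)x,y\rangle|\le m+(\tau^2-m^2)/(2\tau)\le\tau$.

Let $Z$ be the coordinate of $Q$ at $P$. It is compact and has rank at least two. For $C,T\colon\Ker P\to\Image P$ with $\|C\|\le\tau$ and $\|T\|\le1/(8\tau)$ put
$$
S=Z(I-CZ)^{-1},\qquad S_T=\tfrac12S+STS,\qquad Z(C,T)=S_T(I+CS_T)^{-1}.
$$
If $\delta$ is small, Neumann series expand $Z(C,T)$, uniformly in $C$ and $T$, in terms of products $ZA_1Z\cdots A_mZ$ with $A_i\in\{C,T\}$. As a function of $C$, each product is continuous from the weak operator topology to the norm topology. This is clear for $Z$ of finite rank and follows for compact $Z$ by approximation. Hence the same is true of $Z(C,T)$, and of the projection $Y(C,T)\in[P]$ with this coordinate at $P$.

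Write $\Ker R_\iota=\{C_\iota v+v:v\in\Ker P\}$, where $\|C_\iota\|\le\tau$. We claim that $d(Y(C_\iota,T),R_\iota)\le\alpha$. Drop the index $\iota$, and let $W_0$ be the coordinate of $P$ at $R$. The operators
$$
\Lambda=I+C\colon\Ker P\to\Ker R,\qquad\Pi=I+W_0\colon\Image R\to\Image P
$$
are bijective and have contractive inverses. For $V\colon\Image P\to\Ker P$ with $I+CV$ invertible, the subspace $\{p+\Lambda Vp:p\in\Image P\}$ has the coordinate $V(I+CV)^{-1}$ at $P$ and the coordinate $W_0+\Lambda V\Pi$ at $R$. The choices $V=0,S,S_T$ give $P$, $Q$, and $Y(C,T)$. With $D=\frac12\Lambda S\Pi$ and $W=W_0+D$, their coordinates at $R$ are
$$
W-D,\qquad W+D,\qquad W+D(4\Pi^{-1}T\Lambda^{-1})D.
$$
So the claim follows from \eqref{wd}.

Pass to a subnet along which $C_\iota\to C$ in the weak operator topology. Then $Y(C_\iota,T)\to Y(C,T)$ for every $T$. The limit depends continuously on $T$. It determines $S_T$, and hence $ZTZ=(I-ZC)STS(I-CZ)$. Since $Z$ has rank at least two, $T\mapsto ZTZ$ is injective on some real four-dimensional space of operators. We let $T$ run over the ball of radius $1/(8\tau)$ in that space.
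\end{proof}

The last lemma is needed only for Theorem \ref{ch}. We say that $P$ \emph{sees} a class $\mathcal C$ if $d(P,R)<\pi/2$ for some $R\in\mathcal C$. This depends only on $[P]$ and $\mathcal C$.

\begin{lemma}\label{generic}
Let $P$ see $\mathcal C$. Then $\{R\in\mathcal C:d(P,R)=t\}$ is nowhere dense in $\mathcal C$ for every $t$, and so is $\{R\in\mathcal C:d(P,R)=d(Q,R)\}$ for every $Q\ne P$.
\end{lemma}

\begin{proof}
Both sets are closed. For $R\in\mathcal C$ we have $\|P-R\|_e<1$, and the pair has index zero. A small rotation of $R$ in the finite-dimensional space $H_+\oplus H_-$ makes $d(P,R)<\pi/2$. So it suffices to show that neither set contains a nonempty open $\mathcal V\subset\mathcal C$ on which $0<d(P,\cdot)<\pi/2$. On such a set,
$$
g(R):=\|P-R\|^2=\sup\{\langle Py,y\rangle:y\in\Ker R,\ \|y\|=1\}.
$$
Take $R_0\in\mathcal V$ and apply to it a plane rotation which turns an almost maximizing vector towards $\Image P$ by a fixed small angle. We get $R\in\mathcal V$ adjacent to $R_0$ with $g(R)>g(R_0)$. This settles the first assertion.

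As $\Ker R_0$ contains a hyperplane of $\Ker R$, the number $g(R)$ is a simple isolated eigenvalue of the compression of $P$ to $\Ker R$. Let $y$ be a unit eigenvector. Suppose that $d(P,\cdot)=d(Q,\cdot)$ on $\mathcal V$. Then the same holds for $Q$, with a unit eigenvector $z$. For $T=uv^*-vu^*$, where $u\in\Image R$ and $v\in\Ker R$, differentiation of $g(e^{sT}Re^{-sT})$ at $s=0$ gives $\operatorname{Re}\langle Py,Ty\rangle=\operatorname{Re}\langle Qz,Tz\rangle$. Therefore $(RPy)y^*=(RQz)z^*$. Here $RPy\ne0$, since $0<g(R)<1$. So we may take $z=y$, and then $Py=g(R)y+RPy=Qy$.

The argument applies equally to $URU^*$ and $Uy$, where $U$ is any unitary close to $I$ which commutes with $P$ and for which $U-I$ has finite rank. As $Py\ne0$ and $(I-P)y\ne0$, these vectors $Uy$ span $H$. Hence $P=Q$, a contradiction.
\end{proof}

\section{Proofs of the main results}

We need three classical theorems on a bijection between the projective spaces of two real or two complex Hilbert spaces of dimension at least three. If it maps lines onto lines, it is induced by a semilinear bijection (the fundamental theorem of projective geometry). If it preserves all angles (Wigner), or just orthogonality in both directions (Uhlhorn \cite{Uh}), it is induced by a unitary or an antiunitary operator.

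\begin{proof}[Proof of Theorems \ref{one} and \ref{sets}]
Theorem \ref{one} is the case $A=\{c\}$. Put $\Omega=\arcsin A$ if $1\notin A$, and $\Omega=[0,\pi/2]\setminus\arcsin A$ if $1\in A$. In the first case $0<\alpha<\pi/2$. In the second case $\alpha=\pi/2$ and $\Omega$ contains an interval $(\gamma,\pi/2)$.

If $\phi(R)=\phi(Y)$, then $N(R)=N(Y)$, and Corollary \ref{sep2} with $X_0=R$ gives $R=Y$. So $\phi$ is a bijection with $\phi(N(P))=N(\phi(P))$, and whatever we prove for $\phi$ holds for $\phi^{-1}$ as well. By Proposition \ref{class}, $\phi$ maps classes onto classes.

\smallskip
\emph{Step 1: $\phi$ preserves adjacency.} If $\alpha=\pi/2$, this follows from Proposition \ref{top}. Let $\alpha<\pi/2$. Then $\phi(B(R))=B(\phi(R))$. By Propositions \ref{ball} and \ref{conv}, the restriction of $\phi$ to each class is a homeomorphism which preserves the relation $d\le\alpha$ in both directions.

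Each point has an open neighbourhood $\mathcal V$ in its class such that $\mathcal V$ and $\phi(\mathcal V)$ have diameter less than $\delta$. Let $P,Q\in\mathcal V$ be adjacent, and take $(R_\iota)$ from Lemma \ref{thin}. Suppose that $\phi(P)$ and $\phi(Q)$ are not adjacent, and apply Lemma \ref{fat} to the net $(\phi(R_\iota))$. For $Y\in\Sigma$ we have $\phi^{-1}(Y_\iota)\to\phi^{-1}(Y)$ and $d(\phi^{-1}(Y_\iota),R_\iota)\le\alpha$ along the subnet. By Lemma \ref{thin}, $\phi^{-1}$ embeds the four-dimensional ball $\Sigma$ in a circle or a $2$-sphere. This contradicts the invariance of domain. Hence $\phi|_{\mathcal V}$ preserves adjacency in both directions.

Let $\ell$ be a line meeting $\mathcal V$. Choose $X,Y\in\mathcal V\setminus\ell$, one in the star and one in the top containing $\ell$. Let $\ell'$ be the line through two points of $\phi(\ell\cap\mathcal V)$. The distinct points $\phi(X),\phi(Y)$ are adjacent to these two points but not to each other. So one lies in the star and the other in the top containing $\ell'$, both off $\ell'$. Any further point of $\phi(\ell\cap\mathcal V)$ is adjacent to all four points, and therefore lies on $\ell'$. Thus $\phi$ maps $\ell$ locally into lines. Since $\ell$ is connected and two points lie on at most one line, $\phi(\ell)$ is contained in a single line. This completes Step 1.

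\smallskip
\emph{Step 2: $\phi$ is isometric on each star and each top.} By Step 1, $\phi$ maps such a set onto a star or a top, and lines onto lines. We view this restriction as a collineation of projective spaces.

Let $\alpha=\pi/2$. Then $x\perp y$ if and only if some line through $[y]$ contains no point whose distance from $[x]$ belongs to $\Omega$. Indeed, if $x\perp y$, take a line in $x^\perp$. Otherwise the distance from $[x]$ takes all values close to $\pi/2$ on every line through $[y]$. So orthogonality is preserved in both directions, and Uhlhorn's theorem applies.

Let $\alpha<\pi/2$. The collineation is continuous, so it is induced by a linear or conjugate-linear bijection $T$. Every two-dimensional subspace has an orthonormal basis $e_1,e_2$ with $Te_1\perp Te_2$. Preservation of the relation $d\le\alpha$ for $[e_1]$ and $[e_1+te_2]$, $t>0$, says that $t\le\tau$ if and only if $t\|Te_2\|\le\tau\|Te_1\|$. Hence $\|Te_1\|=\|Te_2\|$, and $T$ preserves angles.

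\smallskip
\emph{Step 3: $\phi$ agrees with a standard map on a set $\mathcal F=[P_0]_f$.} By Step 1, $\phi(\mathcal F)=[\phi(P_0)]_f$. A star and a top through a point share a line, while two distinct stars, or two distinct tops, share at most one point. So at each point $\phi$ either preserves or interchanges the two types. Adjacent points lie in a common star, so the alternative is the same throughout $\mathcal F$. Replacing $\phi$ by $P\mapsto I-\phi(P)$ if necessary, we assume that the types are preserved.

Let $X\in\mathcal F$ and $0\ne y\in\Ker X$. The top given by $\Image X+[y]$ is mapped onto the top given by $\Image\phi(X)+u_X[y]$, for a unique one-dimensional subspace $u_X[y]$ of $\Ker\phi(X)$. The map $u_X$ is a bijection between the projective spaces of $\Ker X$ and $\Ker\phi(X)$. Let $M$ be a closed hyperplane of $\Image X$, and let the star given by $M$ be mapped onto the star given by $M'$. On the line common to this star and the above top, $M+[y]$ is the only point at distance $\pi/2$ from $X$. Identifying projections with their images, we get from Step 2 that
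\begin{equation}\label{glue}
\phi(M\oplus[y])=M'\oplus u_X[y],
\end{equation}
where both sums are orthogonal. By Step 2 again, $u_X$ preserves angles.

If $Y$ is adjacent to $X$ and $Yy=0$, then \eqref{glue} with $M=\Image X\cap\Image Y$ gives $u_X[y]=u_Y[y]$. By Theorem \ref{halmos}, any two elements of $\mathcal F$ annihilating $y$ are joined by a chain of adjacent elements annihilating $y$. So $u[y]:=u_X[y]$ does not depend on $X$. Any two vectors in $H$ are annihilated by a common element of $\mathcal F$, and likewise for $H'$ and $\phi(\mathcal F)$. Thus $u$ is an angle preserving bijection between the projective spaces of $H$ and $H'$. By Wigner's theorem it is induced by a unitary or an antiunitary operator $U$. Then $U(\Ker X)=\Ker\phi(X)$, that is, $\phi(X)=UXU^*$ for $X\in\mathcal F$.

\smallskip
\emph{Step 4: the same formula holds on $G$.} Replacing $\phi$ by $U^*\phi(\cdot)U$, we may assume that $G'=G$ and that $\phi$ fixes every point of $\mathcal F$. Let $G_0$ be the set of all $X_0\in G$ such that $\phi$ fixes every point of $[X_0]_f$.

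Let $X_0\in G_0$ and $d(X_0,R)<\alpha$. The sets $N(R)$ and $N(\phi(R))$ have the same intersection with $[X_0]_f$, so $\phi(R)=R$ by Corollary \ref{sep2}. The same applies to $VX_0V^*$ and $VRV^*$ whenever $V$ is unitary and $V-I$ has finite rank. Hence $R\in G_0$. It follows that the nonempty set $G_0$ is open and closed. But $G$ is connected, being an orbit of the unitary group, which is connected in infinite dimensions in the real case too. So $G_0=G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{func}]
Choose a value $v\in f((0,1])$ different from the left limit of $f$ at $1$, and apply Theorem \ref{sets} to $A=f^{-1}(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ch}]
Let $G=P_\infty(H)$. An \emph{approximation} consists of an injective map $\phi$ from a countable subset of $G$ into $G$ and a map $\chi$ from a countable subset of $(0,\pi/2]$ into $\{0,1\}$, subject to the following conditions. We have $\chi(\pi/2)=0$; we have $\phi(P)\approx P$ for all $P$ in the domain of $\phi$; and for distinct $P,Q$ in this domain the values $\chi(d(P,Q))$ and $\chi(d(\phi(P),\phi(Q)))$ are defined and equal.

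To start, take $P_0,P_1,P_2$ in one class with $0<d(P_0,P_1)<d(P_0,P_2)<\pi/2$. Put $\phi(P_0)=P_0$ and $\phi(P_1)=P_2$, and let $\chi$ equal $1$ at both of these distances and $0$ at $\pi/2$.

Any new point $R$ can be added to the domain of an approximation. First extend $\chi$ by $0$ to those numbers $d(P,R)$, with $P$ in the domain, at which it is undefined. Let $\mathcal P$ be the set of points of the domain that see $[R]$. By Lemma \ref{generic} and Baire's theorem there is $R'\in[R]$ such that the numbers $d(\phi(P),R')$, $P\in\mathcal P$, are positive, pairwise distinct, and outside the domain of $\chi$. Put $\phi(R)=R'$ and
$$
\chi(d(\phi(P),R'))=\chi(d(P,R))\qquad(P\in\mathcal P).
$$
For the other points $P$ of the domain both distances equal $\pi/2$. So we again have an approximation. By symmetry, any point can be added to the range.

Under the continuum hypothesis $G$ has cardinality $\aleph_1$. A back-and-forth recursion of length $\omega_1$, with unions at limit stages, therefore produces a bijection $\phi$ of $G$ together with a map $\chi$. This bijection satisfies \eqref{hyp} for the nonempty set $A=\{\sin t:\chi(t)=1\}\subset(0,1)$, and it changes the distance between $P_0$ and $P_1$.
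\end{proof}

\end{document}
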